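\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\LL}{{\bf L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\CH}{\mathop{\rm CH}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}

\title{Motivic modularity of Maschke's Calabi-Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the modularity of Maschke's double octic and of its Heisenberg quotient,
proved by Sch\"utt for Galois representations,
is induced by algebraic correspondences over $\QQ$.
The weight $4$ part is related to the Kuga-Sato threefold over a Shimura curve of discriminant $6$
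through invariants of binary quintics and K3 surfaces of Picard number $19$.
We also prove the Tate conjecture for all products of the two threefolds and Maschke's octic.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be Maschke's octic surface, $X$ the double cover of $\PP^3$ branched along $S$,
and $Y$ the desingularised Heisenberg quotient of $X$.
Confirming a conjecture of Bini and van Geemen \cite{BvG},
Sch\"utt \cite[Thms.~1.1, 1.2]{Sch} expressed the Galois representations on $H^3(X)$ and $H^3(Y)$
in terms of four newforms:
$f120$ of weight $4$, and $f15C$, $f24B$, $f120E$ of weight $2$.
His proof compares traces of Frobenius, so it produces no algebraic cycles.
The Tate conjecture predicts that his isomorphisms come from correspondences with modular varieties.
In this note we construct such correspondences.

Let $E_{15}, E_{24}, E_{120}$ be elliptic curves over $\QQ$ attached to the weight $2$ forms.
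A prime will indicate the quadratic twist by $\QQ(i)$.
For $f120$ we use the Kuga-Sato threefold $\cA_N$,
that is, the universal abelian surface over the Shimura curve of discriminant $6$ and level $N$
(see \ref{ss:KS}).

\subsection{Theorem}
\label{thmX}
{\sl In the category of homological motives over $\QQ$,
the $f120$-isotypic part of $\cA_N$ is a sum of copies of a rank $2$ motive $M(f120)$ independent of $N$.
In this category
\[
h^3(X)\cong M(f120)\oplus h^1(A_X)(-1),
\]
where
$A_X=E_{120}^{32}\times (E_{120}')^{18}\times E_{24}^{36}\times (E_{24}')^{18}
\times E_{15}^{27}\times (E_{15}')^{18}$.}

\subsection{Theorem}
\label{thmY}
{\sl In the same category
\[
h^3(Y)\cong M(f120)\oplus h^1(E_{120}^5\times E_{24}^9)(-1).
\]}

Hence these decompositions hold for rational Hodge structures and for de Rham cohomology as well,
compatibly with periods.
We derive them from a statement modulo rational equivalence.

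\subsection{Theorem}
\label{thmC}
{\sl There is a Chow motive $M$ of rank $2$ over $\QQ$ such that
\begin{enumerate}
\item[(a)] $h(X)\cong \bigoplus_{i=0}^3\QQ(-i)\oplus M\oplus h^1(A_X)(-1)$ as Chow motives over $\QQ$;
\item[(b)] over $\CC$, $M$ is a direct summand of the Chow motive of $\cA_N$ for some $N$.
\end{enumerate}}

\subsection{Theorem}
\label{thmT}
{\sl Let $a,b,c\geq 0$. Over any number field and in any codimension,
the $\ell$-adic Tate classes on $X^a\times Y^b\times S^c$ are spanned by algebraic cycles.}

\medskip

Theorem \ref{thmC}(a) is proved in section \ref{s:2} by a standard argument with zero-cycles.
It includes the generalised Hodge conjecture for $X$,
for which \cite{BvG} gave evidence through a non-trivial Abel-Jacobi map.
The main work concerns the weight $4$ part and occupies section \ref{s:4}.
There we map $X$ onto a threefold fibred by K3 surfaces of Picard number at least $19$,
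and we show that the monodromy of the fibration is a congruence group.
Section \ref{s:XY} descends the resulting correspondence to $\QQ$.
Both this step and the identification of $A_X$ use the results of \cite{Sch}.
Theorem \ref{thmT} follows in section \ref{s:T}.
We do not obtain a correspondence with the Kuga-Sato threefold over a \emph{classical} modular curve
(see Remark \ref{ss:rem}).

Correspondences with classical Kuga-Sato threefolds are known for several Calabi-Yau threefolds of small level,
for instance by \cite{SY}, \cite{HSGS}, \cite{CM},
and K3 fibrations serve to prove modularity of periods in \cite{BGK}.
The idea of reaching Shimura curves through quadratic twists of a fixed elliptic surface
comes from Besser and Livn\'e \cite{Be2}, \cite{BL}; see also \cite{El}.
The fibration of the Igusa quartic over the quintic del Pezzo surface which underlies \ref{ss:quintic}
was studied by Cheltsov, Kuznetsov and Shramov \cite{CKS}.
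The cubic map \eqref{eq:phi} appears there too, up to scaling.

\subsection{Notation and Set-up}
\label{ss:not}

The threefold $X\subset\PP[1,1,1,1,4]$ has the equation
\[
w^2=F=\sum_i x_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2.
\]
We recall some facts from \cite{BvG}.
The form $F$ is invariant under a group $G\subset \mbox{GL}_4(\QQ(i))$, which acts on $X$ fixing $w$.
The action factors through $\bar G=G/\mu_4$,
an extension of $S_6\cong \mbox{Sp}_4(\FF_2)$ by the image $\bar H\cong\FF_2^4$ of the Heisenberg group.
The group $G$ contains $r=\mbox{diag}(-1,1,1,1)$.
It acts on the holomorphic $3$-form $\Omega$ by the determinant, which is the sign character $\epsilon$ of $S_6$.
The $\epsilon$-isotypic part of $H^*(X,\CC)$ is spanned by $\Omega$ and $\bar\Omega$.
We define
\[
M=(X,\pi),\qquad \pi=\frac1{\#\bar G}\sum_{g\in\bar G}\epsilon(g)\,[\text{graph of } g].
\]
The generators $g_1,g_2$ of $G$ in \cite[2.3]{BvG} have complex conjugates $g_1^{-1}$ and $dg_2d$,
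where $d=\mbox{diag}(1,-1,-1,1)\in G$.
So $\pi$ is defined over $\QQ$.
By \cite{Sch}, the $\ell$-adic realisation of $M$ is the Galois representation $V_{f120,\ell}$,
and its complement in $H^3(X)$ is isomorphic to $H^1(A_X)(-1)$.

The form $f120$ is special at $3$, so it has no CM.
By \cite{Ri}, $V_{f120,\ell}$ is absolutely irreducible on every open subgroup of $\Gal(\bar\QQ/\QQ)$;
the Zariski closure of the image of Galois thus contains $\mbox{SL}_2$.

All Chow groups and motives have rational coefficients.
Zero-cycles are taken over $\CC$, and $\CH_0(\cdot)_0$ is the part of degree zero.
The transpose of a correspondence $\gamma$ is written $\gamma^t$.
For a dominant rational map $q$ we denote the closure of its graph by $q_*$ and the transpose by $q^*$.

\subsection{Kuga-Sato threefolds}
\label{ss:KS}

Let $B$ be the quaternion algebra over $\QQ$ of discriminant $6$, with maximal order $\cO$.
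For $N\geq4$, abelian surfaces with $\cO$-action and full level $N$ structure
form a universal family $\cA_N\to C_N$ over a smooth projective curve over $\QQ$.
Galois permutes the geometric components of $C_N$ simply transitively through $\Gal(\QQ(\zeta_N)/\QQ)$.

Inside $H^2$ of the fibres, $\cO$ acts by the reduced norm on a local system $\LL$ of rank $3$.
It belongs to the adjoint representation of $B^\times$, and its complement is spanned by divisors.
The action of $\cO$ cuts out a motive with cohomology $H^1(C_N,\LL)$ (cf.~\cite{Be1}, \cite{IS}).
The rest of $H^3(\cA_N)$ has Hodge type $(2,1)+(1,2)$.
By \cite{JL}, \cite{Oh}, there is a decomposition under $\hat B^\times\times\Gal(\bar\QQ/\QQ)$,
where $\hat B=B\otimes\hat\ZZ$:
\begin{equation}
\label{eq:ES}
\cH:=\varinjlim_N H^1(C_{N,\bar\QQ},\LL\otimes\bar\QQ_\ell)\cong\bigoplus_g\Pi_g\otimes V_{g,\ell}.
\end{equation}
Here $g$ runs through the weight $4$ newforms which are discrete series at $2$ and $3$.
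The $\Pi_g$ are pairwise non-isomorphic irreducible admissible representations,
on which $\hat B^\times$ acts through Hecke correspondences.

The form $f120$ occurs, being special at $3$ and supercuspidal at $2$
(it has trivial character and conductor exponent $3$).
A polynomial in Hecke operators with rational coefficients therefore cuts out
a homological motive $M_N$ over $\QQ$ with realisation $V_{f120,\ell}^{d_N}$,
where $d_N>0$ for sufficiently divisible $N$.
This is the isotypic part meant in Theorem \ref{thmX}.

\section{Proof of Theorem \ref{thmC}(a)}
\label{s:2}

We shall use the following result of Bloch and Srinivas \cite{BS}.
Let $\gamma$ be a self-correspondence of $X$ over $k=\QQ$ or $\CC$ which annihilates $\CH_0(X)$.
Then $\gamma$ is rationally equivalent to a cycle on $D\times X$ for some divisor $D$ over $k$.
In particular, $\gamma$ annihilates $\Omega$ and $\bar\Omega$.

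\subsection{Lemma}
\label{lem:CH}
{\sl The group $\bar G$ acts on $\CH_0(X)_0$ through $\epsilon$.}

\begin{proof}
The divisorial fixed locus of $r$ is $\{x_0=0\}$,
so the canonical class of $X/\langle r\rangle$ pulls back to $\cO_X(-1)$.
Thus $X/\langle r\rangle$ is a Fano variety with quotient singularities.
It is rationally connected by \cite{Zh}.
Hence $r$ and all its conjugates act as $-1$ on $\CH_0(X)_0$.

These conjugates generate $\bar G$.
Indeed, the normal subgroup which they generate maps onto $S_6$ because $\epsilon(r)=-1$.
It also contains $\mbox{diag}(-1,-1,1,1)\in\bar H$,
the commutator of $r$ with $(x_0,x_1,x_2,x_3)\mapsto(x_1,x_0,x_3,x_2)$,
and $S_6$ acts irreducibly on $\bar H$.
\end{proof}

\subsection{Lemma}
\label{lem:nil}
{\sl Let $\gamma\in\CH^3(X\times X)$ be homologically trivial.
If $\gamma$ and $\gamma^t$ annihilate $\CH_0(X)$, then $\gamma$ is nilpotent.}

\begin{proof}
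Field extension is injective on Chow groups, so we work over $\CC$.
Resolving the divisors given by \cite{BS}, we obtain smooth projective surfaces $i_j:D_j\to X$
and $3$-cycles $\gamma_j$ $(j=1,2)$ with $\gamma=\gamma_1\circ i_1^*=i_{2*}\circ\gamma_2$.
Then
\[
\gamma^3=i_{2*}\circ(\gamma_2\circ\gamma\circ\gamma_1)\circ i_1^*.
\]
The middle term is a homologically trivial divisor on $D_1\times D_2$.
Hence $\gamma^3$ is algebraically trivial,
and algebraically trivial correspondences are nilpotent \cite{Ve}, \cite{Vo}.
\end{proof}

\subsection{Conclusion of the proof}

Let $\eta$ be the class of $\cO_X(1)$, so that $\deg\eta^3=2$.
The projectors $\frac12\eta^i\times\eta^{3-i}$ give the four Tate motives.
It remains to identify the image of
\[
p=\mbox{id}-\frac12\sum_{i=0}^3\eta^i\times\eta^{3-i}-\pi.
\]
This projector is symmetric, and it annihilates $\CH_0(X)$ by Lemma \ref{lem:CH}.
By \cite{BS} the identity of $(X,p)$ factors over $\QQ$ through $h(D)(-1)$ for a smooth projective surface $D$.
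Since $(X,p)$ has cohomology only in degree $3$,
we may insert the projector onto $h^1(D)$ without changing the class of the composition.
This gives morphisms
\[
(X,p)\stackrel{a}{\longrightarrow}h^1(D)(-1)\stackrel{b}{\longrightarrow}(X,p)
\]
with $ba$ homologous to $p$.

The endomorphisms of $h^1(D)$ are those of an abelian variety up to isogeny \cite[\S4]{Sc2},
so they act faithfully on cohomology.
Hence $e=ab$ is a projector, with image $h^1(A)(-1)$ for an abelian variety $A$ over $\QQ$.
The projector $p-bea$ satisfies the assumptions of Lemma \ref{lem:nil}, so it vanishes.
Thus $ea$ and $be$ are inverse isomorphisms between $(X,p)$ and $h^1(A)(-1)$.
By \ref{ss:not} and Faltings' isogeny theorem, $A$ is isogenous to $A_X$ over $\QQ$.
\qed

\section{Proof of Theorem \ref{thmC}(b)}
\label{s:4}

In this section everything takes place over $\CC$. Put
\[
R(s,u)=(k^2-u)^2+8k^3u-72ku^2-432u^3,\qquad k=\frac{1-s^2}{128},
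\]
and let $Z$ be a smooth projective model of the threefold
\begin{equation}
\label{eq:Z}
z^2=n\,\bigl(s(n^2+3)+n(n^2-5)\bigr)\,R(s,u).
\end{equation}
We first map $X$ onto $Z$.
Then we compare the fibration $n:Z\dashrightarrow\PP^1$ with $\cA_N\to C_N$.

\subsection{Six points on a line}
\label{ss:six}

Consider the ten quadrics $Q_m$ given by
$x_0^2\pm x_1^2\pm x_2^2\pm x_3^2$ with an even number of minus signs and by
$2(x_0x_i\pm x_jx_l)$ with $\{i,j,l\}=\{1,2,3\}$, $j<l$.
Expanding gives
\[
\sum_m Q_m^4=4F.
\]
We use the classical theory of genus $2$ theta constants \cite{Ig}, \cite{DO}.
If the $x_i$ are the theta constants of second order, then the $Q_m$ are the squares of the even theta constants.
This identifies the Igusa quartic $\PP^3/\bar H$, birationally and $S_6$-equivariantly,
with the moduli space of six ordered points on $\PP^1$.
Represent the points by linear forms $l_1,\hdots,l_6$ with determinants $[ij]$,
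and write $[ijl]=[ij][jl][li]$.
By Thomae's formula \cite[IIIa, \S8]{Mu}, the $Q_m^4$ are proportional, with a common factor,
to the ten expressions of the shape $[123]^2[456]^2$.
Therefore $X/\bar H$ is birational to the double cover
\begin{equation}
\label{eq:six}
\tilde w^2=\Phi:=\sum_{10\text{ terms}}[123]^2[456]^2.
\end{equation}
Explicitly $\tilde w=2w\,[123][456]/Q_m^2$ for the matching index $m$.
Two lifts of an $S_6$-action to a double cover differ by a character.
So $A_6\subset\bar G/\bar H$ acts by permuting the $l_i$ and fixing $\tilde w$.

\subsection{Binary quintics}
\label{ss:quintic}

We single out the sixth point $\xi$.
Then $\Phi$ is a quartic form in $\xi$, and it is a covariant of degree $4$ of the quintic $P=l_1\cdots l_5$.

The invariants of binary quintics are generated by $J,K,L,I$ of degrees $4,8,12,18$,
the first three being algebraically independent \cite{Sa}.
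For $P=ax^5+by^5-c(x+y)^5$ they are
\begin{gather*}
J=\sigma_2^2-4\sigma_1\sigma_3,\qquad K=\sigma_2\sigma_3^2,\qquad L=\sigma_3^4,\\
I=4\sigma_3^5(a-b)(b-c)(c-a),
\end{gather*}
where the $\sigma_i$ are the elementary symmetric functions of $a,b,c$.
The formula for the discriminant of a cubic gives Hermite's relation
\begin{equation}
\label{eq:Her}
I^2=J(K^2-JL)^2+8K^3L-72JKL^2-432L^3.
\end{equation}
The discriminant of $P$ is proportional to $J^2-128K$.
Thus $J^2-128K=\delta^2$ for a constant multiple $\delta$ of $\prod_{i<j\leq5}[ij]$.
Finally, for $P=\sum\binom5i a_ix^{5-i}y^i$ one has
\[
J=(a_0a_5-3a_1a_4+2a_2a_3)^2-4(a_0a_4-4a_1a_3+3a_2^2)(a_1a_5-4a_2a_4+3a_3^2).
\]

Write $\Psi=\frac3{125}\Phi=\sum\binom4i c_ix^{4-i}y^i$, where $\xi=(x,y)$.
This quartic has the invariants
\[
\gamma_2=c_0c_4-4c_1c_3+3c_2^2,\qquad
\gamma_3=c_0c_2c_4+2c_1c_2c_3-c_0c_3^2-c_1^2c_4-c_2^3.
\]
The construction rests on the fact that neither of them involves $L$.

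\subsection{Lemma}
\label{lem:inv}
{\sl We have $\gamma_2=75J^2-27\delta^2$ and $\gamma_3=125J^3-189J\delta^2$.}

\begin{proof}
A general quintic with a double root is equivalent to
\[
y^2(x^3+axy^2+by^3)=y^2\prod_{i=1}^3(x-\rho_iy).
\]
It has $J=6a/625$.
Only those terms of $\Phi$ survive which separate the two factors $y$. With $\{i,j,l\}=\{1,2,3\}$ this gives
\[
\Phi=2y^2\sum_{i=1}^3(\rho_j-\rho_l)^2(x-\rho_iy)^2=-12a\,x^2y^2+\hdots
\]
Hence $c_0=c_1=0$ and $c_2=-5J$.
So $\gamma_2-75J^2$ and $\gamma_3-125J^3$ are divisible by the discriminant.
For degree reasons they are constant multiples of $\delta^2$ and $J\delta^2$.

To find the constants take $P=x^5-y^5$, where $J=\delta^2=1$.
Invariance under $\mbox{diag}(\zeta_5,\zeta_5^{-1})$ makes $\Phi$ a multiple of $x^2y^2$.
At $\xi=(1,1)$ six terms survive. They are equal in pairs and share the factor $\prod_{j=1}^4(1-\zeta_5^j)^2=25$.
We get
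\[
\Phi(1,1)=2\cdot25\cdot\left(5+\Bigl(\frac{5-\sqrt5}2\Bigr)^2+\Bigl(\frac{5+\sqrt5}2\Bigr)^2\right)=1000.
\]
Thus $c_2=4$, so $\gamma_2=48=75-27$ and $\gamma_3=-64=125-189$.
\end{proof}

\subsection{Proposition}
\label{prop:q}
{\sl There is a dominant rational map $q:X\dashrightarrow Z$ such that
$q^*q_*$ acts on $\CH_0(X)$ as multiplication by $\deg q$.}

\begin{proof}
Rescale $\tilde w$ so that $\tilde w^2=\Psi$.
The Hessian $\Psi_1=(c_0c_2-c_1^2)x^4+\hdots$ and the sextic covariant $\Psi_2$ of $\Psi$ satisfy
$\Psi_2^2=-4\Psi_1^3+\gamma_2\Psi_1\Psi^2-\gamma_3\Psi^3$.
The functions $\lambda=-\Psi_1/\Psi$ and $\nu=\Psi_2/\tilde w^3$ give the usual map of degree $4$
from the genus one curve $\tilde w^2=\Psi$ to its jacobian \cite{We}.
By Lemma \ref{lem:inv} the latter is
\[
\nu^2=4\lambda^3-\gamma_2\lambda-\gamma_3=(2\lambda+5J)^2(\lambda-5J)+27\delta^2(\lambda+7J).
\]
Defining $n$ by $2\lambda+5J=9\delta/n$, we obtain
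\[
\nu^2=\frac{243\,\delta^2}{2n^4}\;n\,\bigl(\delta(n^2+3)+Jn(n^2-5)\bigr).
\]
Now set
\[
s=\frac\delta J,\qquad u=\frac L{J^3},\qquad z=\sqrt{\frac2{243}}\;\frac{n^2\nu I}{\delta J^5}.
\]
These expressions and $n$ have degree $0$ in $P$ and in $\xi$,
so they are $A_5$-invariant rational functions on \eqref{eq:six}.
We have $k=K/J^2$, so \eqref{eq:Her} reads $I^2=J^9R(s,u)$, and \eqref{eq:Z} follows.
This defines $q$.
It is dominant, as $s,u$ are algebraically independent and $n$ varies with $\xi$.

Let $G'\subset\bar G$ be the preimage of $A_5$. Then $q$ factors as
\[
X\longrightarrow X/G'\dashrightarrow Z.
\]
By Lemma \ref{lem:CH}, $G'$ acts trivially on $\CH_0(X)$.
The moduli space of five unordered points has function field $\CC(k,u)$,
so five ordered points modulo $A_5$ give $\CC(s,u)$.
Over a general point of the $(s,u)$-plane, the second arrow is thus a non-constant map of genus one curves.
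The points of one of its fibres differ by torsion.
Altogether, the points of a general fibre of $q$ have the same class in $\CH_0(X)$, as required.
\end{proof}

\subsection{Elliptic K3 surfaces}
\label{ss:K3}

As a cubic in $u$, the polynomial $R$ has discriminant
\[
256\,k^5(1-3k)^3(1-128k)=\text{const}\cdot(s^2-1)^5(3s^2+125)^3s^2.
\]
Let $\Sigma$ be the set of its five zeroes, and $U=\CC\setminus\Sigma$.
A triple root of $R$ would require $1-144k+2592k^2+10368k^3=0$.
At $k=0,\frac13,\frac1{128}$ this expression equals $1$, $625$, $625/2^{14}$, so there is none.
Consequently, for $t\in U$, the equation
\[
W_t:\quad z^2=(s-t)\,R(s,u)
\]
defines an elliptic K3 surface over the $s$-line.
Its singular fibres are $I_5,I_5,I_3,I_3,I_2$ over $\Sigma$ and $I_0^*$ at $s=t$.

Next we parametrise the curve $R=0$.
In \ref{ss:quintic} take $a=b=1$, so that $I=0$, $J=1-4c$, $L=c^4$ and $\delta^2=(1+4c)^2(1-16c)$.
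Setting $1-16c=n^2$, we find that $R$ vanishes at
\begin{equation}
\label{eq:phi}
s=\varphi(n):=\frac{n(5-n^2)}{n^2+3},\qquad u=u(n):=\frac{(1-n^2)^4}{2^{10}(n^2+3)^3}.
\end{equation}
The map $\varphi$ has degree $3$, and $u(n)$ is not a function of $\varphi(n)$ since $u(0)\neq u(\sqrt5)$.
Hence $R$ is irreducible over $\CC(s)$,
and the roots of $R(t,u)$ are the $u(n)$ with $n\in\varphi^{-1}(t)$.
In this way $\varphi^{-1}(t)$ labels the three simple non-identity components of the $I_0^*$ fibre of $W_t$.

The map $\varphi$ is unramified over $0$ and $\infty$.
At the other four points of $\Sigma$ the discriminant has odd order, so the local monodromy of $\varphi$ is a transposition.

Over $U'=\varphi^{-1}(U)$ the fibres of \eqref{eq:Z} are
\begin{equation}
\label{eq:Zn}
Z_n:\quad z^2=n(n^2+3)\,(s-\varphi(n))\,R(s,u).
\end{equation}
Thus we may assume that $Z$ contains, as an open subset, a smooth family of K3 surfaces over $U'$.
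It is the pull-back of the family $W_t$, twisted by $\sqrt{n(n^2+3)}$.

\subsection{Transcendental lattice}
\label{ss:T}

Let $\Lambda\subset H^2(W_t,\ZZ)$ be generated by the zero section and the fibre components.
It is the sum of a hyperbolic plane and the negative definite root lattice $2A_4+2A_2+A_1+D_4$.
Torsion sections inject into the component group of the $I_0^*$ fibre,
and there is no $2$-torsion because $R$ is irreducible.
So $\Lambda$ is primitive (cf.~\cite{SS}).
Its orthogonal complement $T$ has signature $(2,1)$,
and there is a canonical isomorphism
\[
T^*/T\cong\Lambda^*/\Lambda\cong(\ZZ/5\ZZ)^2\times(\ZZ/3\ZZ)^2\times(\ZZ/2\ZZ)^3
\]
which changes the sign of the discriminant form.

The $2$-part is $\frac12T/T$, so $\langle x,y\rangle=\frac12(x\cdot y)$ is an integral form on $T$.
Let $d_0$ generate $A_1^*/A_1$, and let $d_1,d_2,d_3$ be the non-zero elements of $D_4^*/D_4$.
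Their squares are $-\frac12$ and $-1$ modulo $2$.
Regarding them as elements of $T/2T$, we obtain the following values $(i=1,2,3)$:
{\renewcommand{\arraystretch}{1.2}
\begin{equation}
\label{eq:tab}
\begin{array}{|c||c|c|c|}
\hline
x\bmod 2T & d_0 & d_i & e_i:=d_0+d_i\\
\hline
\langle x,x\rangle\bmod4 & 1&2&3\\
\hline
\end{array}
\end{equation}
}%
In particular $\langle e_i,e_j\rangle$ is even for $i\neq j$.
The classes $e_1,e_2,e_3$ correspond to the three simple non-identity components of $I_0^*$,
and thus to the points of $\varphi^{-1}(t)$.

By \eqref{eq:tab}, $T$ is anisotropic over $\QQ_2$.
It is isotropic at $\infty$ and at all $p>5$.
It is also isotropic at $5$, since $-1$ is a square modulo $5$ and so the discriminant form of $2A_4$ is isotropic.
By Hilbert reciprocity $T$ is anisotropic exactly at $2$ and $3$.
Therefore $T_\QQ$ is similar to the space of pure quaternions in $B$.

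\subsection{A congruence character}
\label{ss:psi}

An arbitrary quadratic twist could lead to a non-congruence monodromy group,
so we have to examine the factor $n(n^2+3)$ in \eqref{eq:Zn}.
Let $e\in T$ represent one of the $e_i$.
If $g\in O(T)$ fixes $e$ modulo $2T$, write $ge=e+2x$ and define
\[
\psi_e(g)=(-1)^{\langle x,e\rangle}.
\]
Since $\langle gy,e\rangle\equiv\langle y,e\rangle \bmod 2$ for all $y\in T$,
this is a character of the stabiliser of the class of $e$, and it depends only on that class.
We have $\psi_e(-1)=-1$, while $\psi_e(g)=1$ if $g\equiv1\bmod4$.
For a reflection $r_v$ in the stabiliser the definition gives
\begin{equation}
\label{eq:refl}
\psi_e(r_v)=(-1)^{\langle e,v\rangle^2/\langle v,v\rangle}.
\end{equation}

Fix a base point $n_0\in U'$ and let $\mu:\pi_1(U',n_0)\to O(T)$ be the monodromy of \eqref{eq:Zn}.
It fixes the class $e$ labelled by $n_0$.

\subsection{Lemma}
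\label{lem:psi}
{\sl The character $\psi_e\circ\mu$ is trivial.}

\begin{proof}
We begin with the local monodromies of the family $W_t$ on $T$.
The family $z^2=(1-s/t)R$ extends over $t=\infty$ with the same fibre types.
So the monodromy of $W_t$ at $\infty$ is induced by $z\mapsto-z$.
This is $-1$ on $T$, as the quotient of the Weierstrass model is a ruled surface with $b_2=2$.

When $t$ tends to $\sigma\in\Sigma$, the fibres $I_m$ and $I_0^*$ merge to $I_m^*$.
The limit Weierstrass model has rational double points of total rank $18$,
so its rational $H^2$ has signature $(3,1)$.
Specialisation embeds this space isometrically into the invariant part of $H^2$ of a nearby Weierstrass model.
Splitting off the fibre and the zero section, we see that the monodromy fixes a positive definite plane in $T_\QQ$ pointwise.
Hence it is the identity or the reflection $r_v$ in a primitive vector $v$ of negative square.
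For $\sigma\neq0$ it interchanges two of the $e_i$, so it is a reflection.
The product of all six determinants is $1$, so it is a reflection for $\sigma=0$ too.

Now we evaluate $\psi_e\circ\mu$ on small loops around the punctures of $U'$.
The twist contributes the factor $-1$ at $n=0$ and at the three poles of $\varphi$.

At the poles, $\mu$ is therefore trivial.
It is also trivial at the four ramification points, where it equals $r_v^2$.

Consider the unramified point over some $\sigma\neq0$.
Since $r_v\not\equiv1\bmod2$, the number $\langle v,v\rangle$ is even,
and so it is $2$ modulo $4$ by \eqref{eq:tab}.
As $r_v$ fixes the class $e_i$ belonging to our point, $\langle e_i,v\rangle$ is even.
By \eqref{eq:refl} the character has value $1$.

There remain the points $n=0,\pm\sqrt5$ over $\sigma=0$.
A small loop around $t=0$ fixes every fibre component of $W_t$, so $r_v$ acts trivially on $T^*/T$.
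Applying $r_v$ to some $x\in T^*$ with $x\cdot v=1$ shows that $v\cdot v=-2$, i.e.~$\langle v,v\rangle=-1$.
By \eqref{eq:tab}, $v$ represents one of the $e_i$.
So \eqref{eq:refl} shows that $\psi_{e_i}(r_v)=-1$ for exactly one of our three points.
The automorphism $(n,s)\mapsto(-n,-s)$ of \eqref{eq:Z} respects the labelled component, since $u(-n)=u(n)$.
Hence the values at $\pm\sqrt5$ agree, and both are $1$.
At $n=0$ we are left with $\psi_{e_i}(r_v)=-1$.
But there the monodromy is $-r_v$, and $\psi_{e_i}(-r_v)=1$.
\end{proof}

\subsection{Period map}

Identify $T_\QQ$ with the pure quaternions in $B$ as in \ref{ss:T}.
The group $\Gamma$ of norm one elements in $1+N\cO$ acts on $T_\QQ$ by conjugation.
Choose $N$ so divisible that $\Gamma$ preserves $T$ and acts trivially on $T^*/4T$.
Then $\Gamma$ has finite index in $O(T)$, and $\psi_e(\Gamma)=1$.

The period domain of $T$ is $B^\times$-equivariantly the union of the upper and lower half planes.
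Let $\mathfrak H$ be the component containing the period of $Z_{n_0}$.
Then $C=\Gamma\backslash\mathfrak H$ is a component of $C_N(\CC)$,
and its tautological variation of rational Hodge structures with fibre $T_\QQ$ is $\LL$.

Let $U''\to U'$ be the finite covering given by $\mu^{-1}(\Gamma)$.
The period map $U''\to C$ pulls $\LL$ back to the variation $T_\QQ$ of our K3 surfaces.
It is algebraic, as $C$ is a compact curve of genus at least $2$.

\subsection{Proposition}
\label{prop:per}
{\sl The period map $U''\to C$ is an open immersion.}

\begin{proof}
It suffices to prove injectivity.
Take two points of the universal cover of $U'$, lying over $n$ and $n'$, whose periods differ by some $\gamma\in\Gamma$.
Identify $H^2(Z_n,\ZZ)$ with $H^2(Z_{n'},\ZZ)$ by parallel transport.
Since $\gamma$ is trivial on $T^*/T$, it glues with the identity of $\Lambda$ to a Hodge isometry.
This isometry preserves an ample class: take a class in $\Lambda$ which is positive on all fibre components
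and add a large multiple of the fibre.
By the Torelli theorem it is induced by an isomorphism $\imath:Z_n\to Z_{n'}$.

The map $\imath$ respects the elliptic fibrations, the zero sections and the five fibres over $\Sigma$.
So it induces the identity on the $s$-line, and the $I_0^*$ fibres give $\varphi(n)=\varphi(n')$.
The j-invariant being non-constant, $\imath$ has the shape $(s,u,z)\mapsto(s,u,cz)$ for a constant $c$.
Like parallel transport, it takes the component labelled $n$ to the component labelled $n'$.
Hence $n=n'$ and $c=\pm1$.

Our two points thus differ by a deck transformation with monodromy in $\pm\Gamma$.
As $\psi_e$ equals $-1$ on $-\Gamma$, Lemma \ref{lem:psi} forces the monodromy to lie in $\Gamma$.
So the points have the same image in $U''$.
\end{proof}

\subsection{The correspondence}
\label{ss:corr}

Pull back the K3 surfaces \eqref{eq:Zn} to $U''$.
Let $Z''$ be a smooth projective compactification of the total space, with the induced map $b:Z''\dashrightarrow Z$.
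By Proposition \ref{prop:per}, $Z''$ and a component of $\cA_N$ are generically fibred over the same curve $U''$,
and we have an isomorphism $\theta:T_\QQ\to\LL$ of variations of Hodge structures.
We extend it by zero to the whole cohomology of the fibres.

Over a very general point of $U''$ the K3 surface has Picard number $19$.
By \cite[Cor.~6.4]{Mo} it has a Shioda-Inose structure,
so an algebraic correspondence identifies $T_\QQ$ with the transcendental part of an abelian surface.
The Hodge conjecture holds for products of abelian surfaces \cite{RM}.
Hence $\theta$ is algebraic on very general fibres.
The relative Hilbert scheme has countably many components,
so these cycles spread out over a finite cover of an open subset of $U''$.
Pushing forward and dividing by the degree, we obtain a relative correspondence inducing $\theta$.
Let $\Theta\in\CH^3(Z''\times\cA_N)$ be its closure, and put
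\[
\alpha=\Theta\circ b^*\circ q_*\circ\pi:\; M\longrightarrow h(\cA_N).
\]

\subsection{Conclusion of the proof}

We show that $\alpha^t\alpha$ is an automorphism of $M$.
The local system $\LL$ is absolutely irreducible and its intersection form is non-degenerate.
So $\theta^t\theta$ is a non-zero rational scalar on $T_\QQ$.
Over a dense open subset of $U'$, the composition $\Xi=b_*\Theta^t\Theta b^*$ is therefore a relative correspondence of $Z$
whose class on each fibre is $\kappa\,\pi_T$ for some $\kappa\in\QQ^\times$.
Here $\pi_T$ is the projector onto $T_\QQ$,
obtained from the diagonal by subtracting the projectors given by a point on the zero section and by the divisors in $\Lambda$.
It acts as the identity on zero-cycles of degree zero.

K3 surfaces of Picard number $19$ have finite-dimensional motive \cite{Pe},
so their homologically trivial self-correspondences are nilpotent \cite{Ki}.
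Applied to the geometric generic fibre, this gives $(\Xi-\kappa\pi_T)^m=0$ for some $m$, after shrinking the base.
The zero sections of the $Z_n$ sweep out a rational surface.
Thus $\CH_0(Z)_0$ is generated by cycles of degree zero on the remaining fibres,
and $(\Xi-\kappa)^m$ annihilates it.

Consider the symmetric correspondence
\[
\gamma=\alpha^t\alpha-\kappa\deg(q)\,\pi\in\End(M).
\]
By Proposition \ref{prop:q}, $q_*$ is an isomorphism on zero-cycles with inverse $q^*/\deg q$.
By Lemma \ref{lem:CH}, $\pi$ projects $\CH_0(X)$ onto $\CH_0(X)_0$.
Hence $\gamma^m$ annihilates $\CH_0(X)$.
It then annihilates $\Omega$ and $\bar\Omega$, which span the cohomology of $M$, so it is homologically trivial.
By Lemma \ref{lem:nil}, $\gamma$ is nilpotent.
Therefore $\alpha^t\alpha$ is invertible and $\alpha$ is a split injection.
\qed

\section{Proof of Theorems \ref{thmX} and \ref{thmY}}
\label{s:XY}

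The correspondence $\alpha$ was built over $\CC$ with no control of twists.
We recover the rational structure from the Hecke action.
Write $f=f120$.

\subsection{Lemma}
\label{lem:desc}
{\sl Every Galois equivariant map $H^3(M)\otimes\bar\QQ_\ell\to H^3(M_N)\otimes\bar\QQ_\ell$
is a linear combination of morphisms $M\to M_N$ defined over $\QQ$.}

\begin{proof}
In the notation of \eqref{eq:ES}, let
\[
\fa\subset\Hom(V_{f,\ell},\cH)=\bigoplus_g\Pi_g\otimes\Hom(V_{f,\ell},V_{g,\ell})
\]
be spanned by the maps which are induced by cycles over $\bar\QQ$, at any level.
The map $\alpha$ is injective on $H^3(M)$.
Its image has type $(3,0)+(0,3)$, so it lies in $H^1(C_N,\LL)$.
Specialising $\alpha$ to $\bar\QQ$ shows that $\fa\neq0$.

The space $\fa$ is stable under Galois and under $\hat B^\times$.
Hence $\fa=\bigoplus\Pi_g\otimes\fa_g$ with Galois stable subspaces $\fa_g$.
Choose $g$ with $\fa_g\neq0$.
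Each element of $\fa_g$ is fixed by an open subgroup of $\Gal(\bar\QQ/\QQ)$.
By \ref{ss:not} and Schur's lemma, $\fa_g$ is a line, and Galois acts on it by a character $\chi$ of finite order.

By the Kronecker-Weber theorem, at a suitable level there is a nowhere vanishing function
on the set of geometric components of the Shimura curve on which Galois acts by $\chi^{-1}$.
Multiplication by this function preserves $\fa$,
being a linear combination of the projectors onto the components.
So $\fa$ contains a non-zero Galois invariant element.
This element must lie in the summand with $g=f$.
It follows that $\fa$ contains $\Pi_f\otimes\mbox{id}$, which is the space of all equivariant maps.
To finish, push the cycles down to level $N$, project to $M_N$ and average over their Galois conjugates.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thmX}}

By Lemma \ref{lem:desc} there is a morphism $\beta:M^{d_N}\to M_N$ over $\QQ$ which is bijective on cohomology.
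Its image has type $(3,0)+(0,3)$, so the intersection form is non-degenerate on it.
Hence $\beta^t\beta$ is bijective on cohomology.
By the Cayley-Hamilton theorem its inverse is a rational polynomial in $\beta^t\beta$.
Thus $\beta$ is an isomorphism of homological motives.

As a homological motive $M$ has endomorphism ring $\QQ$,
so every rank $2$ summand of any $M_N$ is isomorphic to $M$.
We take such a summand for $M(f120)$ and conclude with Theorem \ref{thmC}(a).
\qed

\subsection{Proof of Theorem \ref{thmY}}

The quotient map $\rho:X\dashrightarrow Y$ is defined over $\QQ$.
By \cite{BvG} it identifies $H^3(X)^{\bar H}$ with $H^3(Y)$, and the inverse of $\rho_*$ is $\frac1{16}\rho^*$.
Theorem \ref{thmX} then gives $h^3(Y)\cong M(f120)\oplus h^1(A)(-1)$ for an isogeny factor $A$ of $A_X$.
By \cite[Thm.~1.2]{Sch} and Faltings' theorem, $A$ is isogenous to $E_{120}^5\times E_{24}^9$ over $\QQ$.
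\qed

\subsection{Remark}
\label{ss:rem}

Scholl \cite{Sc1} attaches a motive to $f120$ by means of a classical modular curve.
The Tate conjecture predicts that it is isomorphic to $M$ too, and we have not proved this.
By Theorem \ref{thmX} the question no longer involves $X$:
it asks whether the Jacquet-Langlands correspondence for $f120$ is induced by an algebraic cycle.

\section{Proof of Theorem \ref{thmT}}
\label{s:T}

We work with homological motives over $\bar\QQ$,
and call a class a Tate class if it is fixed by an open subgroup of $\Gal(\bar\QQ/\QQ)$ after the appropriate Tate twist.
It suffices to show that such classes are spanned by cycles over $\bar\QQ$,
since we can then average over Galois conjugates.

\subsection{Reduction to abelian surfaces}

By \cite{BvG}, the transcendental part $T_S$ of $H^2(S,\QQ)$ has two isotypic components under $G$.
Their multiplicity spaces are simple Hodge structures of ranks $2$ and $3$.
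These are the transcendental parts of two K3 quotients of $S$,
of Picard number $20$ \cite[4.4]{BvG} and $19$ \cite[\S4]{Sch}.
Both quotients have Shioda-Inose structures.
Translating by $G$, we obtain an algebraic surjection $\beta$ onto $T_S$
from a sum of transcendental parts of abelian surfaces.
By the Hodge-Riemann relations $\beta\beta^t$ is bijective on $T_S$,
so $\beta$ has an algebraic section by Cayley-Hamilton.

The even cohomology of $X$ and $Y$ is algebraic.
By Theorems \ref{thmX} and \ref{thmY}, the motive of $X^a\times Y^b\times S^c$
is therefore a summand of a sum of Tate twists of motives $M^{\otimes j}\otimes h(A)$,
with $A$ a product of abelian surfaces.
Such products satisfy the Hodge conjecture \cite{RM} and the Mumford-Tate conjecture \cite{Lo},
hence also the Tate conjecture.

\subsection{Conclusion of the proof}

Let $\mathfrak g$ be the Lie algebra over $\bar\QQ_\ell$ of the Zariski closure of Galois acting on $H^3(M)\oplus H^1(A)$.
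It is reductive, since the representation is semi-simple.
By \ref{ss:not} it has a simple ideal $\mathfrak s$ mapping isomorphically onto $\mathfrak{sl}(H^3(M))$.
As a representation of an open subgroup of Galois, $\mathfrak s$ has Hodge-Tate weights $-3,0,3$.
The weights of $\End(H^1(A))$ lie in $\{-1,0,1\}$.
So $\mathfrak s$ cannot embed there, and it acts trivially on $H^1(A)$.

Every Tate class of $M^{\otimes j}\otimes h(A)$ is annihilated by $\mathfrak s$, so it lies in
\[
\bigl(H^3(M)^{\otimes j}\bigr)^{\mathfrak{sl}_2}\otimes H^*(A).
\]
By the invariant theory of $\mbox{SL}_2$, the first factor has a basis consisting of products of copies
of the algebraic class $[\pi]\in H^3(M)^{\otimes2}$.
The coefficients of a Tate class in this basis are Tate classes on $A$, and these are algebraic.
\qed

\end{document}
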